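\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm,url,array,parskip,enumerate}
\usepackage[T1]{fontenc}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sS}{\mathsf{S}}

\begin{document}

\begin{center}
{\Large{\sc Multi-Catalan Tableaux and Exclusion Processes on Networks}}
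\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a tableau formula for the steady state probabilities of multi-species exclusion processes on arbitrary finite networks, and we determine all hopping rates for which it holds. A network is made of lanes of varying length. Within a lane, adjacent particles swap at rates that depend on their species. A particle that leaves a lane is assigned a new lane and species by a stochastic matrix. The two-species TASEP with open boundaries is a path of lanes separated by the light particles, and there we recover Mandelshtam's formula in terms of multi-Catalan tableaux. Our main theorem states that the formula is correct if and only if every lane belongs to one of four explicit families. Under a mild condition on the routing, a lane outside these families admits no product formula of any kind. We also compute partition functions and limiting currents for totally asymmetric networks. Finally, we extend the formula to lanes containing light particles that can be crossed in both directions.
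\end{abstract}

\section{Introduction}

The totally asymmetric simple exclusion process (TASEP) is a model of particles that hop in one direction along a row of sites, with no two particles on the same site. Its steady state with open boundaries was found by the Matrix Ansatz of Derrida, Evans, Hakim and Pasquier \cite{DEHP}. It has since been described by several families of tableaux, see for example \cite{CW}.

In the two-species TASEP, a state is a word in the letters $\D$ (a heavy particle), $\A$ (a light particle) and $\E$ (a hole). The transitions and their rates are
\[
X\D\E Y\xrightarrow{1}X\E\D Y,\qquad X\D\A Y\xrightarrow{1}X\A\D Y,\qquad X\A\E Y\xrightarrow{1}X\E\A Y,
\]
\[
\E X\xrightarrow{\alpha}\D X,\qquad X\D\xrightarrow{\beta}X\E .
\]
Mandelshtam \cite[Theorem 2.1]{Man} proved that the steady state probability of a word is proportional to the weight generating function of the multi-Catalan tableaux of that type. This was extended to backward hopping by Mandelshtam and Viennot \cite{MV}, to general boundary rates by Corteel, Mandelshtam and Williams \cite{CMW}, and to unequal hopping rates by Mandelshtam \cite{Toric}. Recently, Mandelshtam and Valencia-Porras \cite{MVP} treated any number of species with all rates equal to $1$. These results all concern a line or a ring.

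Here we extend the theorem to arbitrary networks and to species-dependent rates, and we find the exact range of rates in which it remains true. The starting point is to cut a state at its light particles. Each of the resulting segments passes letters $\D$ to its right neighbor and letters $\E$ to its left neighbor. We let such segments be connected in any pattern.

Formally, a \emph{lane} has a finite nonempty alphabet $\cD\sqcup\cE$ of \emph{right-movers} and \emph{left-movers}. It has a \emph{swap rate} $g(x,y)\ge 0$ for each ordered pair of letters, with $g(x,x)=0$, and an \emph{exit rate} $\mu_x>0$ for each letter. Throughout, $a,a'$ denote right-movers, $b,b'$ denote left-movers, and
\[
p_{ab}=g(a,b),\qquad q_{ab}=g(b,a),\qquad \beta_a=\mu_a,\qquad \alpha_b=\mu_b .
\]
Our only assumption on the swap rates is that $p_{ab}>0$. The \emph{entrance} of a right-mover is the left end of the lane and its \emph{exit} is the right end. For a left-mover these are exchanged. We write $X+x$ for the word $X$ with $x$ attached at its exit, so $X+a=Xa$ and $X+b=bX$. If $y$ stands at its entrance in $X$, then $X-y$ is the word left by deleting it.

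A \emph{network} is a finite set of lanes with disjoint alphabets, together with a stochastic \emph{routing matrix} $P$ indexed by all their letters and a positive vector $\lambda$ with $\lambda P=\lambda$. (Such a vector exists for every irreducible $P$.) A \emph{state} $\bX=(X_\ell)$ assigns a word to each lane $\ell$, and its \emph{size} is the total length of these words. There are two kinds of transitions, and both preserve the size.
\begin{itemize}
\item A \emph{swap} replaces a factor $xy$ by $yx$ at rate $g(x,y)$.
\item A \emph{transfer} removes a letter $x$ standing at its exit and attaches a letter $y$ at the entrance of $y$. It has rate $\mu_xP(x,y)$.
\end{itemize}
The junctions between lanes play the role of light particles. In particular the lanes change length, unlike the edges in exclusion processes on a fixed graph such as those of \cite{IA}.

We call a positive function on states \emph{invariant} if, at every state of every size, the flow in equals the flow out. If such a function exists then all communicating classes are closed, and on each class the function is proportional to the steady state probability.

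Our main result, Theorem \ref{main}, says that an explicit product of tableau generating functions is invariant if and only if each lane belongs to one of four families. There is no hypothesis on the network. Theorem \ref{rigid} adds that, under a mild condition on $P$, these are the only lanes that can be independent of the rest of the network.

Several ingredients are known. The factorization of the two-species TASEP at its light particles was used by Ayyer, Lebowitz and Speer \cite{ALS}, and it underlies the enumeration in \cite{Man}. Overtaking at a rate equal to a difference of speeds was introduced and solved on a line by Karimipour \cite{Kar}, and Jafarpour \cite{Jaf} added an impurity on a ring. Our passage from one lane to a network is Kelly's argument for quasi-reversible queues \cite[Chapter 3]{Kelly}: we observe that the boundary relations of the Matrix Ansatz express quasi-reversibility. General criteria for product form were given by Chao, Miyazawa, Serfozo and Takada \cite{CMST}. The quadratic relations that we use were studied in \cite{ADR} and by Isaev, Pyatov and Rittenberg \cite{IPR}, who classified the resulting algebras that have a Poincar\'e--Birkhoff--Witt basis. Our classification assumes neither such a basis nor a Matrix Ansatz, and two of our four families require sporadic finite-dimensional solutions. To our knowledge, the network formula and its converse are new.

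In Section \ref{sec_tab} we define the tableaux, state the main theorems, and prove that the formula holds for the four families. In Section \ref{sec_enum} we compute partition functions and currents. In Section \ref{sec_conv} we prove the converse statements. In Section \ref{sec_light} we allow light particles that are crossed in both directions, which extends the theorem of \cite{MV} to networks.

\section{Tableaux for exclusion networks}\label{sec_tab}

Our tableaux are the alternative tableaux used in \cite{MV}, with weights that depend on the row and the column. They are defined for any lane.

\begin{defn}
The \emph{diagram} of a word $X=x_1\cdots x_n$ has a row $i$ for each right-mover $x_i$, a column $j$ for each left-mover $x_j$, and a box $(i,j)$ whenever $i<j$. Indices increase from top to bottom and from right to left, so the boxes form a Young diagram, possibly with rows and columns of length zero. A \emph{tableau} of \emph{type} $X$ is a partial filling of the boxes with the symbols $\alpha,\beta,q$ such that a box is empty if and only if there is a $\beta$ to its right in its row or an $\alpha$ below it in its column.
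\end{defn}

\begin{defn}
The \emph{weight} $\wt(T)$ of a tableau is the product of the following factors, where $a$ and $b$ are the letters of the row and column in question:
\begin{enumerate}
\item $1/p_{ab}$ for each box containing $\alpha$ or $\beta$, and $q_{ab}/p_{ab}$ for each box containing $q$;
\item $1/\beta_a$ for each row without a $\beta$, and $1/\alpha_b$ for each column without an $\alpha$.
\end{enumerate}
The \emph{weight} of a word is $w(X)=\sum_T\wt(T)$, summed over the tableaux of type $X$.
\end{defn}

Every diagram has a filling without $q$, so $w(X)>0$. For example, the word $aa'b$ has three such fillings,
\[
\begin{array}{|c|}\hline \phantom{\beta}\\ \hline \alpha\\ \hline\end{array}\qquad
\begin{array}{|c|}\hline \alpha\\ \hline \beta\\ \hline\end{array}\qquad
\begin{array}{|c|}\hline \beta\\ \hline \beta\\ \hline\end{array}
\qquad\text{with weights}\qquad
\frac1{p_{a'b}\beta_a\beta_{a'}},\quad \frac1{p_{ab}p_{a'b}\beta_a},\quad \frac1{p_{ab}p_{a'b}\alpha_b}.
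\]

\begin{defn}\label{adm}
A lane is \emph{admissible} if, for all letters,
\begin{equation}\label{same}
g(a,a')-g(a',a)=\beta_a-\beta_{a'},\qquad g(b',b)-g(b,b')=\alpha_b-\alpha_{b'},
\end{equation}
and one of the following holds for all $a$ and $b$.
\begin{enumerate}[(I)]
\item $p_{ab}-q_{ab}=\alpha_b+\beta_a$.
\item $q_{ab}=0$ and $p_{ab}=\alpha_b+\beta_a-\theta$, for a real constant $\theta$.
\item The rates $\alpha_b,\beta_a,p_{ab},q_{ab}$ do not depend on $a$ and $b$.
\item $p_{ab}=(\alpha_b+\kappa)(\beta_a+\kappa)/\kappa$ and $q_{ab}=\alpha_b\beta_a/\kappa$, for a constant $\kappa>0$.
\end{enumerate}
\end{defn}

A lane with one right-mover and one left-mover is admissible for all rates, by (III). We write $\lambda^X=\lambda_{x_1}\cdots\lambda_{x_n}$.

\begin{thm}\label{main}
In any network, the function
\[
W(\bX)=\prod_\ell \lambda^{X_\ell}\,w(X_\ell)
\]
is invariant if and only if every lane is admissible. In that case the steady state probabilities on each communicating class $\mathcal C$ are
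\[
\Prob(\bX)=\frac{W(\bX)}{\sum_{\bY\in\mathcal C}W(\bY)} .
\]
\end{thm}

One might hope that other lanes have a product formula with different weights. The next theorem rules this out.

\begin{thm}\label{rigid}
Let $\ell$ be a lane such that $P(x,y)=0$ whenever $x$ and $y$ both belong to $\ell$, and such that the rows of $P$ indexed by the letters of $\ell$ are linearly independent. Suppose there is an invariant function of the form $f(X_\ell)\,h((X_m)_{m\ne\ell})$, with $f$ and $h$ positive. Then $\ell$ is admissible, and $f(X)=f(\emptyset)\,\nu^Xw(X)$ for some positive numbers $\nu_x$.
\end{thm}

Some condition on $P$ is needed here, since a network with a single lane has product form for trivial reasons. The condition holds, for instance, if the letters of $\ell$ are sent deterministically to distinct letters of other lanes.

\begin{ex}[The two-species TASEP]
Take lanes $0,\dots,r$ with alphabets $\{\D_i,\E_i\}$. Let $p=1$ and $q=0$, and let all exit rates be $1$ except $\mu_{\E_0}=\alpha$ and $\mu_{\D_r}=\beta$. Let $P$ be the cycle
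\[
\D_0\to\D_1\to\cdots\to\D_r\to\E_r\to\cdots\to\E_1\to\E_0\to\D_0,
\]
so that $\lambda\equiv1$. The state $(X_0,\dots,X_r)$ is the state $X_0\A X_1\A\cdots\A X_r$ of the two-species TASEP. In a multi-Catalan tableau of this type, the entries outside the diagrams of the $X_i$ are determined by those inside \cite[proof of Theorem 3.1]{Man}. What remains is a tuple $(T_0,\dots,T_r)$ of our tableaux without $q$. If the state has size $n$, the multi-Catalan weight is $(\alpha\beta)^n\prod_i\wt(T_i)$. Thus Theorem \ref{main} contains the main theorem of \cite{Man}.
\end{ex}

\begin{ex}[Many species on a line]
Give each species $x$ a speed $v_x$, with $v_a>v_b$, and put $g(x,y)=\max(v_x-v_y,0)$. Let $a$ cross the $i$th light particle at rate $v_a-s_i>0$, and let $b$ cross it at rate $t_i-v_b>0$. At the left boundary $b$ turns into a random right-mover at rate $t_0-v_b>0$. At the right boundary $a$ turns into a random left-mover at rate $v_a-s_{r+1}>0$. The law of the new species may depend on the old one in any way that makes $P$ irreducible. The $i$th segment is of type (II) with $\theta=t_i-s_{i+1}$, so Theorem \ref{main} solves this model. The case $r=0$ with a single left-mover is the setting of \cite{Kar}.
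\end{ex}

\begin{ex}[A star]
Take $m$ lanes with alphabets $\{\D_i,\E_i\}$ and arbitrary rates, whose right ends meet at one junction. Put $P(\E_i,\D_i)=1$ and $P(\D_i,\E_j)=M_{ij}$, where $M$ is an irreducible stochastic matrix with stationary distribution $\pi$. Then the steady state probabilities are proportional to $\prod_i\pi_i^{|X_i|}w(X_i)$.
\end{ex}

\subsection{Recurrences and the proof of the formula}

We will often use the following \emph{symmetry}. Reverse all words, exchange right-movers with left-movers, and replace $g(x,y)$ by $g(y,x)$. This transposes the tableaux and exchanges $\alpha$ with $\beta$. It preserves weights and admissibility.

\begin{lemma}\label{rec}
The function $w$ is the unique function on words with $w(\emptyset)=1$ such that
\begin{align}
\mu_x\,w(X+x)&=w(X),\label{exit}\\
p_{ab}\,w(XabY)&=w(XaY)+w(XbY)+q_{ab}\,w(XbaY).\label{corner}
\end{align}
\end{lemma}

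\begin{proof}
Attaching $x$ at its exit adds a row or column of length zero, which gives \eqref{exit}. A factor $ab$ corresponds to a box that is rightmost in its row and lowest in its column, so this box is not empty. If it contains $\alpha$, the rest of its column is empty, and deleting the column gives an arbitrary tableau of type $XaY$. If it contains $\beta$, deleting its row gives an arbitrary tableau of type $XbY$. If it contains $q$, deleting the box gives an arbitrary tableau of type $XbaY$. The deleted factors are $1/p_{ab}$, $1/p_{ab}$ and $q_{ab}/p_{ab}$, which gives \eqref{corner}.

A nonempty word with no factor $ab$ begins with a left-mover or ends with a right-mover. Uniqueness follows by induction on the length and then on the number of boxes.
\end{proof}

We call \eqref{exit} the \emph{exit relations}. Extend functions on words linearly to the free algebra on the alphabet. An element $F$ is \emph{null} if $w(XFY)=0$ for all words $X,Y$. The null elements form a two-sided ideal, and $\equiv$ denotes congruence modulo this ideal. Put $\varepsilon_a=1$ and $\varepsilon_b=-1$, and define
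\[
S_{xy}=g(x,y)\,xy-g(y,x)\,yx-\varepsilon_x\,y+\varepsilon_y\,x .
\]
Then $S_{yx}=-S_{xy}$, and \eqref{corner} says that $S_{ab}$ is null in every lane.

\begin{lemma}\label{null}
In an admissible lane, every $S_{xy}$ is null.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $S_{aa'}$. Put $c=\beta_a-\beta_{a'}$. By \eqref{same},
\[
S_{aa'}=T_{aa'}+g(a',a)(aa'-a'a),\qquad\text{where}\quad T_{aa'}=c\,aa'-a'+a .
\]
It is enough to show that $T_{aa'}$ is null for all $a,a'$. Indeed, if $c\neq0$ then $aa'-a'a=(T_{aa'}+T_{a'a})/c$ is then null. If $c=0$ then $a\equiv a'$, and again $aa'-a'a$ is null.

\emph{Type (I).} The function $X\mapsto\prod_i1/\mu_{x_i}$ satisfies the recurrences of Lemma \ref{rec}, so it equals $w$. It is multiplicative and vanishes on $T_{aa'}$.

\emph{Type (II).} Write $p=p_{ab}$ and $p'=p_{a'b}$, so that $p=p'+c$. Using $ab\equiv(a+b)/p$ and $a'b\equiv(a'+b)/p'$, we get
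\[
T_{aa'}\,b\equiv\frac1{p'}\Big(c\,aa'+\frac{c(a+b)}p-a'-b\Big)+\frac{a+b}p=\frac{T_{aa'}}{p'} .
\]
By \eqref{corner}, any word is congruent to a combination of words $Y\in\cE^*\cD^*$. For such $Y$, the last display and \eqref{exit} show that $w(XT_{aa'}Y)$ is a multiple of $w(XT_{aa'})$. The latter equals $w(X)(c-\beta_a+\beta_{a'})/(\beta_a\beta_{a'})=0$.

\emph{Type (III).} Here $c=0$, and $w(X)$ depends only on the positions of the right-movers in $X$. Hence $a-a'$ is null.

\emph{Type (IV).} The matrices
\[
\Pi=\begin{pmatrix}1&1\\0&0\end{pmatrix},\qquad \Pi'=\begin{pmatrix}1&0\\-1&0\end{pmatrix}
\]
are idempotent, with $\Pi\Pi'=0$ and $\Pi'\Pi=\Pi+\Pi'-1$. Put
\[
D_a=\frac{\beta_a+\kappa\Pi}{\beta_a(\beta_a+\kappa)},\qquad E_b=\frac{\alpha_b+\kappa\Pi'}{\alpha_b(\alpha_b+\kappa)} .
\]
After clearing denominators and dropping subscripts, the relation $p_{ab}D_aE_b-q_{ab}E_bD_a=D_a+E_b$ becomes
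\[
(\alpha+\beta+\kappa)(\alpha\beta+\alpha\kappa\Pi+\beta\kappa\Pi')-\alpha\beta\kappa(\Pi+\Pi'-1)
=\alpha(\alpha+\kappa)(\beta+\kappa\Pi)+\beta(\beta+\kappa)(\alpha+\kappa\Pi'),
\]
which holds on comparing the coefficients of $1,\Pi,\Pi'$. The first column of $D_a$ is $(1/\beta_a,0)^T$ and the first row of $E_b$ is $(1/\alpha_b,0)$. By Lemma \ref{rec}, $w(X)$ is the top left entry of the matrix product corresponding to $X$. Finally $D_a=(\beta_a+\kappa(1-\Pi))^{-1}$, so $D_{a'}-D_a=cD_aD_{a'}$.
\end{proof}

For two letters, types (I) and (IV) are the one- and two-dimensional representations found in \cite{ER,MS}.

Let $u$ be a function on words and let $X=x_1\cdots x_n$ be nonempty. Write $X^{(i)}$ for $X$ with $x_i$ and $x_{i+1}$ exchanged, and put
\begin{align*}
H_u(X)&=\sum_{i=1}^{n-1}\Big(g(x_{i+1},x_i)\,u(X^{(i)})-g(x_i,x_{i+1})\,u(X)\Big),\\
B_u(X)&=H_u(X)+\varepsilon_{x_1}u(x_2\cdots x_n)-\varepsilon_{x_n}u(x_1\cdots x_{n-1}).
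\end{align*}
Set $B_u(\emptyset)=0$. As in \cite{DEHP}, the linear terms of the $S_{xy}$ telescope, so
\begin{equation}\label{tele}
B_u(X)=-\sum_{i=1}^{n-1}u(x_1\cdots x_{i-1}\,S_{x_ix_{i+1}}\,x_{i+2}\cdots x_n).
\end{equation}

\begin{lemma}\label{flow}
In any network, the flow of $W$ into a state $\bX$ minus the flow out of $\bX$ equals
\[
W(\bX)\sum_\ell\frac{B_w(X_\ell)}{w(X_\ell)} .
\]
\end{lemma}

\begin{proof}
By \eqref{exit}, $\mu_xW(\bY+x)=\lambda_xW(\bY)$ for every state $\bY$ and letter $x$. A transfer into $\bX$ is specified by a letter $y$ standing at its entrance in $\bX$ and an arbitrary letter $x$. It starts from $(\bX-y)+x$. If $y$ belongs to lane $\ell$, the total flow of the transfers that attach $y$ is therefore
\[
\sum_x\lambda_xP(x,y)\,W(\bX-y)=\lambda_yW(\bX-y)=W(\bX)\,\frac{w(X_\ell-y)}{w(X_\ell)} .
\]
If $X_\ell=Y+x$, the flow out of $\bX$ by removal of this $x$ is $\mu_xW(\bX)=W(\bX)\,w(Y)/w(X_\ell)$. The first letter of $X_\ell$ is at its entrance when its sign is $1$ and at its exit when its sign is $-1$, and the opposite holds for the last letter. So the transfers give the last two terms of $B_w(X_\ell)$, and the swaps give $H_w(X_\ell)$.
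\end{proof}

\begin{proof} \emph{(Theorem \ref{main})}
If every lane is admissible, then $B_w=0$ in every lane by Lemma \ref{null} and \eqref{tele}. So $W$ is invariant by Lemma \ref{flow}. Conversely, suppose $W$ is invariant. Applying Lemma \ref{flow} to states with only one nonempty lane gives $B_w=0$ in every lane. Proposition \ref{class} below shows that this forces admissibility.
\end{proof}

\section{Enumeration and currents}\label{sec_enum}

Suppose all lanes are admissible, and let $Z_n$ be the sum of $W$ over the states of size $n$. In the stationary distribution $W/Z_n$, letters $x$ leave their lane at the mean rate
\[
J_x(n)=\frac1{Z_n}\sum_{\bY}\mu_xW(\bY+x)=\lambda_x\frac{Z_{n-1}}{Z_n},
\]
where $\bY$ runs over the states of size $n-1$. Moreover $\sum_nZ_nt^n=\prod_\ell G_\ell(t)$, where $G_\ell(t)$ is the sum of $t^{|X|}\lambda^Xw(X)$ over the words of lane $\ell$.

\begin{thm}\label{gf}
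Suppose that $q_{ab}=0$ for all $a,b$ in lane $\ell$. Let $\zeta_x(t)$ be the power series without constant term determined by
\[
\zeta_a=t\lambda_a+\zeta_a\sum_b\frac{\zeta_b}{p_{ab}},\qquad
\zeta_b=t\lambda_b+\zeta_b\sum_a\frac{\zeta_a}{p_{ab}} .
\]
Then
\[
G_\ell(t)=\Big(1-\sum_a\frac{\zeta_a}{\beta_a}\Big)^{-1}\Big(1-\sum_b\frac{\zeta_b}{\alpha_b}\Big)^{-1}.
\]
\end{thm}

\begin{proof}
Put $D=\sum_a\zeta_aa$ and $E=\sum_b\zeta_bb$. Since $ab\equiv(a+b)/p_{ab}$, we have $(1-D)(1-E)\equiv1-t\sum_x\lambda_xx$. Hence $(1-t\sum_x\lambda_xx)^{-1}\equiv(1-E)^{-1}(1-D)^{-1}$ as power series in $t$. Now apply $w$ and use \eqref{exit}.
\end{proof}

For example, take $m$ lanes, each with one right-mover and one left-mover, with $p=\alpha=\beta=1$ and $q=0$. Let $P$ be doubly stochastic and $\lambda\equiv1$. Then $G_\ell$ is the square of the Catalan generating function, so
\[
Z_n=\frac m{n+m}\binom{2n+2m}{n}
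\]
for every such $P$. For a path of lanes this is \cite[Theorem 3.1]{Man}. The next theorem extends the phase diagram for the current of the open TASEP \cite{DEHP} to networks.

\begin{thm}
Suppose each lane $\ell$ has one right-mover $\D_\ell$ and one left-mover $\E_\ell$, with $p=1$, $q=0$ and exit rates $\beta_\ell$ and $\alpha_\ell$. Put
\[
j_\ell(\rho)=\frac{\rho(1-\rho)}{\rho\lambda_{\D_\ell}+(1-\rho)\lambda_{\E_\ell}},\qquad
\rho_\ell=\frac{\sqrt{\lambda_{\E_\ell}}}{\sqrt{\lambda_{\D_\ell}}+\sqrt{\lambda_{\E_\ell}}},
\]
and let $t_\ell$ be the smaller of $j_\ell(\min(\alpha_\ell,\rho_\ell))$ and $j_\ell(\max(1-\beta_\ell,\rho_\ell))$. Then $J_x(n)\to\lambda_x\min_\ell t_\ell$ as $n\to\infty$.
\end{thm}

\begin{proof}
In a fixed lane, the equations of Theorem \ref{gf} give $t=j_\ell(\zeta_\E)=j_\ell(1-\zeta_\D)$. The two series have positive coefficients and satisfy quadratic equations. Their only singularities are at $(\sqrt{\lambda_\D}\pm\sqrt{\lambda_\E})^{-2}$, the smaller of which is $j_\ell(\rho_\ell)$. As $t$ increases from $0$ to $j_\ell(\rho_\ell)$, the series $\zeta_\E$ increases to $\rho_\ell$ and $\zeta_\D$ increases to $1-\rho_\ell$. Thus $G_\ell$ has radius of convergence $t_\ell$, and $\prod_\ell G_\ell$ has radius $t_*=\min_\ell t_\ell$.

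Positivity of the coefficients gives $|\zeta_x(t)|<\zeta_x(|t|)$ off the positive axis. So $t_*$ is the only singularity of the algebraic function $\prod_\ell G_\ell$ on its circle of convergence. It follows that $Z_n\sim Cn^\gamma t_*^{-n}$ for some $C>0$ and $\gamma$, by the standard asymptotics of algebraic functions \cite[Theorem VII.8]{FS}. Hence $Z_{n-1}/Z_n\to t_*$.
\end{proof}

\section{The rates for which a product formula exists}\label{sec_conv}

Both converse statements come from the following proposition about a single lane.

\begin{prop}\label{class}
Let $u$ be a function on the words of a lane that satisfies $u(\emptyset)=1$, the exit relations, and $B_u=0$. Then the lane is admissible and $u=w$.
\end{prop}

We first show that the equation $B_u=0$, which is a sum of local terms, forces enough of those terms to vanish individually. In the next two lemmas $u$ is as in the proposition.

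\begin{lemma}\label{cont}
Let $\Sigma$ be a subset of the alphabet. Suppose that $u=w$ on the words in $\Sigma$ of length less than $n$, and that $B_w(Z)=0$ for each $Z\in\Sigma^n$ with a factor of the form $ba$. Then $u=w$ on $\Sigma^n$.
\end{lemma}

\begin{proof}
Put $\delta=u-w$. By the exit relations, $\delta$ vanishes on the words of $\Sigma^n$ that begin with a left-mover or contain none. Any other word has the form $UabY$ with $U\in\cD^*$, and we use induction on the position of its first left-mover. For $Z=UbaY$ we have $0=B_\delta(Z)=H_\delta(Z)$. Every word that occurs in $H_\delta(Z)$, other than $UabY$, has a left-mover among its first $|U|+1$ letters. By induction the equation reduces to $p_{ab}\,\delta(UabY)=0$.
\end{proof}

\begin{lemma}\label{local}
Fix a left-mover $b$ and let $\Sigma=\cD\cup\{b\}$. Then $w(XS_{aa'}Y)=0$ for all right-movers $a,a'$ and all $X,Y\in\Sigma^*$.
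\end{lemma}

\begin{proof}
We prove by induction on $n$ that $u=w$ on $\Sigma^n$ and that the claim holds when $|X|+|Y|+2=n$. There is nothing to prove for $n\le1$.

Suppose $X$ contains $b$. Use \eqref{corner} to move the first $b$ of $X$ to the front, and then remove it by \eqref{exit}. All the shorter terms vanish by induction, so $w(XS_{aa'}Y)=0$. The same holds if $Y$ contains a right-mover, by moving the last one to the end. Thus only the case $X\in\cD^*$, $Y=b^k$ remains.

If $Z\in\Sigma^n$ has a factor consisting of $b$ followed by a right-mover, then no term of \eqref{tele} is of this remaining kind. So $B_w(Z)=0$, and Lemma \ref{cont} gives $u=w$ on $\Sigma^n$. Therefore $B_w=B_u=0$ on all of $\Sigma^n$. For $Z=Xaa'b^k$ with $X\in\cD^*$, every term of \eqref{tele} other than $w(XS_{aa'}b^k)$ is known to vanish, so this term vanishes too.
\end{proof}

\begin{proof} \emph{(Proposition \ref{class})}
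It suffices to prove admissibility. Once that is known, $B_w=0$ by Lemma \ref{null}, and Lemma \ref{cont} gives $u=w$ by induction on the length.

If $\cE$ is empty, then $u=w$ by the exit relations, the equation $B_w(aa')=0$ is \eqref{same}, and (I) is vacuous. The case of empty $\cD$ is symmetric. So assume both are nonempty. Fix a left-mover $b$ and two right-movers $a,a'$. Write $\alpha,\beta,p,q$ for $\alpha_b,\beta_a,p_{ab},q_{ab}$, and put
\[
\Delta=p-q,\qquad \eta=\Delta-\beta,\qquad \sigma=\frac q\beta,\qquad \tau=\frac\eta{1+\sigma},\qquad \bar z=\frac{1+qz}p,
\]
where $z$ is a variable. Primes denote the same quantities for $a'$. Also put $g=g(a,a')$, $g'=g(a',a)$ and $c=\beta-\beta'$.

\emph{Step 1: operators on polynomials.} Define a linear operator $\sD$ on $\mathbb R[z]$ by
\begin{equation}\label{Ddef}
\sD1=1/\beta,\qquad p\,\sD(zf)=\sD f+z(1+q\sD)f .
\end{equation}
By Lemma \ref{rec} and induction on the degree, $w(Xa\,f(b))=w(X\,(\sD f)(b))$ for every word $X$. Since $z-\bar z=(\Delta z-1)/p$, induction on the degree also gives
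\begin{equation}\label{Dclosed}
(\Delta z-1)\,\sD f=zf(z)-\frac{1-\eta z}\beta\,f(\bar z).
\end{equation}
The polynomial $\sD z^k$ has degree $k$ and leading coefficient $1/\beta_k$, where $\beta_0=\beta$ and $1/\beta_{k+1}=(1+q/\beta_k)/p$. In particular $\beta_1=\beta+\tau=p/(1+\sigma)$ and
\begin{equation}\label{Dz}
\sD z=\frac z{\beta+\tau}+\frac1{(1+\sigma)\beta(\beta+\tau)} .
\end{equation}

Let $N$ be the set of polynomials $f$ such that $w(Xf(b))=0$ for all words $X$ in $\cD\cup\{b\}$. It is an ideal of $\mathbb R[z]$ that is preserved by $\sD$ and $\sD'$. Taking $X=\emptyset$ shows that its elements vanish at $1/\alpha$. By Lemma \ref{local}, the operator
\[
\sS=g\,\sD\sD'-g'\,\sD'\sD-\sD'+\sD
\]
has its image in $N$. So the constant $\sS1=(g-g'-c)/(\beta\beta')$ is zero. This is the first half of \eqref{same}, and the second half follows by symmetry.

The coefficient of $z^k$ in $\sS z^k$ is now $(c-\beta_k+\beta'_k)/(\beta_k\beta'_k)$. For $k=1$ it vanishes exactly when $\tau=\tau'$. In that case, substituting \eqref{Dz} and $g=g'+c$ gives
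\begin{equation}\label{Sz}
\sS z=\frac{\beta'(\beta+\tau)-g'\tau}{\beta\beta'(\beta+\tau)(\beta'+\tau)}\left(\frac1{1+\sigma}-\frac1{1+\sigma'}\right).
\end{equation}
When $\tau\le0$ the first factor is positive, since $\beta+\tau$ and $\beta'+\tau$ are positive and $g'\ge0$.

\emph{Step 2: $\eta=\eta'$.} Suppose first that $N=0$, so that $\sS=0$ and $\tau=\tau'$. If $\tau\le0$, then \eqref{Sz} gives $\sigma=\sigma'$, and hence $\eta=\eta'$. If $\tau>0$, then $\Delta$ and $\Delta'$ are positive, so $\beta_k\to\Delta$ and $\beta'_k\to\Delta'$. Since $\beta_k-\beta'_k=c$ for all $k$, we get $\Delta-\Delta'=c$, which again says $\eta=\eta'$.

Now suppose that $N$ is generated by a nonzero polynomial $\pi$. We claim that $\eta>0$ and that $1/\eta$ is the smallest positive root of $\pi$. The same then holds for $\eta'$, so $\eta=\eta'$. Since $\sD$ preserves $N$ and does not raise degrees, $\sD\pi=\omega\pi$ for a constant $\omega$. By \eqref{Dclosed},
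\begin{equation}\label{roots}
\big(z-\omega(\Delta z-1)\big)\,\pi(z)=\frac{1-\eta z}\beta\,\pi(\bar z).
\end{equation}
No root of $\pi$ is fixed by the map $z\mapsto\bar z$. Indeed, a fixed point $z_0$ satisfies $\Delta z_0=1$, and both linear factors in \eqref{roots} equal $z_0\neq0$ there. If $z_0$ were a root of multiplicity $m\ge1$, the coefficients of $(z-z_0)^m$ would give $(q/p)^m=1$. Then $\Delta=0$, a contradiction.

Let $z_0$ be any positive root of $\pi$; there is at least one, namely $1/\alpha$. By \eqref{roots}, either $\eta z_0=1$ or $\bar z_0$ is another positive root. The map $z\mapsto\bar z$ is nondecreasing, so the orbit of $z_0$ is monotone. It cannot stay forever among the finitely many roots, as none of them is fixed. Hence it reaches $1/\eta$, which is therefore a positive root. At $z=1/\eta$ we have $z-\bar z=\beta/(\eta p)>0$, so the orbit is decreasing and $z_0\ge1/\eta$. This proves the claim.

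\emph{Step 3: the form of $p_{ab}$ and $q_{ab}$.} By Step 2, the number
\[
\theta=\alpha-\eta=\alpha_b+\beta_a-p_{ab}+q_{ab}
\]
does not depend on $a$. By symmetry it does not depend on $b$. If $\theta=0$ the lane is of type (I), so assume $\theta\ne0$.

Then $N$ contains no nonzero polynomial of degree at most one. This is clear if $N=0$, and otherwise $\pi$ has the two distinct roots $1/\alpha$ and $1/\eta$. So $\sS z=0$ and $\tau=\tau'$. It follows that $\sigma=\sigma'$, by the definition of $\tau$ if $\eta\neq0$, and by \eqref{Sz} if $\eta=0$. Thus $q_{ab}/\beta_a$ does not depend on $a$. By symmetry $q_{ab}/\alpha_b$ does not depend on $b$. Hence there is a constant $\rho\ge0$ with
\begin{equation}\label{pq}
q_{ab}=\rho\,\alpha_b\beta_a,\qquad p_{ab}=\alpha_b+\beta_a-\theta+\rho\,\alpha_b\beta_a .
\end{equation}

\emph{Step 4: the condition in degree two.} We now have $\Delta-\Delta'=c$, $q-q'=\sigma c$ and $p-p'=(1+\sigma)c$. The computation of \eqref{Sz} is valid for all real $g,g'$ with $g-g'=c$, and its result is now zero. So for $f=z$,
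\begin{equation}\label{comm}
\sD\sD'f=\sD'\sD f,\qquad c\,\sD\sD'f=\sD'f-\sD f .
\end{equation}
Two applications of \eqref{Ddef} give
\[
pp'\,\sD\sD'(zf)=(p+q')\,\sD\sD'f+\sD f+z(1+q\sD)(1+q'\sD')f .
\]
By \eqref{comm}, the right side is unchanged when $a$ and $a'$ are exchanged. Therefore $\sS(zf)=(c\,\sD\sD'-\sD'+\sD)(zf)$. Expanding with \eqref{Ddef} and \eqref{comm}, and then using \eqref{Dclosed}, we find
\begin{align*}
pp'\,\sS(zf)&=q(\Delta z-1)\sD f-q'(\Delta'z-1)\sD'f-\sigma c\,zf\\
&=\sigma(1-\eta z)\big(f(\bar z')-f(\bar z)\big).
\end{align*}
Since $f=z$ and $\bar z'-\bar z=c(1+\sigma-\sigma\eta z)/(pp')$, this reads
\[
\sS z^2=\frac{\sigma c\,(1-\eta z)(1+\sigma-\sigma\eta z)}{(pp')^2}.
\]
This polynomial lies in $N$, so it vanishes at $1/\alpha$. Since $\sigma=\rho\alpha$ and $\theta\ne0$, we conclude that
\[
\rho\,(1+\rho\theta)\,(\beta_a-\beta_{a'})=0 .
\]
If $\rho=0$, then \eqref{pq} is of type (II). If $1+\rho\theta=0$, it is of type (IV) with $\kappa=1/\rho$. Otherwise all $\beta_a$ are equal, and by symmetry so are all $\alpha_b$. Then \eqref{pq} is of type (III).
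\end{proof}

This completes the proof of Theorem \ref{main}. To prove Theorem \ref{rigid}, we must derive the exit relations from the factorization alone.

\begin{proof} \emph{(Theorem \ref{rigid})}
Normalize $f$ and $h$ to equal $1$ on the empty configurations. For a letter $x$ and a word $X$ of lane $\ell$, put $O_x(X)=\mu_xf(X+x)/f(X)$. Put $I_x(X)=f(X-x)/f(X)$ if $x$ stands at its entrance in $X$, and $I_x(X)=0$ otherwise. Let $F(X)$ be $H_f(X)/f(X)$ minus the total exit rate of $X$. For a letter $y$ outside $\ell$, let $h(y)$ be the value of $h$ at the configuration consisting of $y$ alone.

No letter of $\ell$ is routed to $\ell$. So when the other lanes are empty, the balance equation is
\begin{equation}\label{bal0}
F(X)+\sum_{x}\nu_xI_x(X)=0,\qquad\text{where}\quad\nu_x=\sum_{y\notin\ell}\mu_yh(y)P(y,x).
\end{equation}
When the other lanes contain the single letter $y$, the balance equation is
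\[
F(X)+\frac1{h(y)}\sum_xP(x,y)\,O_x(X)+\sum_x\nu_{x,y}I_x(X)+C_y=0,
\]
where $\nu_{x,y}$ and $C_y$ do not depend on $X$. Subtracting, we see that $\sum_xP(x,y)O_x$ lies in the span of the constant function and the functions $I_x$, for every $y\notin\ell$. By the linear independence of the rows of $P$, each $O_x$ lies in this span.

Taking $X=x$ in \eqref{bal0} gives $\nu_x=\mu_xf(x)>0$. Put $u(X)=f(X)/\nu^X$. Then \eqref{bal0} becomes
\begin{equation}\label{one}
H_u(X)+\sum_{y\text{ at its entrance}}u(X-y)-\sum_{x\text{ at its exit}}\mu_x\,u(X)=0 .
\end{equation}
The statement about $O_x$, with the constant term fixed by $X=\emptyset$, becomes
\begin{equation}\label{defect}
\mu_x\,u(X+x)=u(X)+\sum_{y\text{ at its entrance}}c_{xy}\,u(X-y)
\end{equation}
for some constants $c_{xy}$. We show that they all vanish.

Adding the equations \eqref{one} for $ab$ and $ba$ gives $u(ba)=1/(\alpha_b\beta_a)$, so $c_{ab}=c_{ba}=0$. Equation \eqref{one} for $aa$ gives $c_{aa}=0$. For $a\ne a'$, write $\beta,\beta',g,g'$ as before, and put $e=c_{aa'}$. Adding the equations \eqref{one} for $aa'$ and $a'a$ gives $c_{a'a}=-e$. Hence \eqref{defect} yields
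\[
u(a'a)=\frac{1/\beta'+e}\beta,\qquad u(aa')=\frac{1/\beta-e}{\beta'},\qquad u(aa'a)=u(aaa')=\frac{u(aa')}\beta .
\]
Equation \eqref{one} for $aaa'$ now reads $u(aa')(g'-g+\beta-\beta')/\beta=0$. Since $u$ is positive, $g-g'=\beta-\beta'$. Then \eqref{one} for $aa'$ reduces to $e\,(1+g/\beta'+g'/\beta)=0$, so $e=0$. By symmetry $c_{bb'}=0$ as well.

Thus $u$ satisfies the exit relations, and \eqref{one} says that $B_u=0$. Proposition \ref{class} finishes the proof.
\end{proof}

\begin{rem}
A lane with two right-movers of different priority and all nonzero rates equal to $1$, as in the usual multi-species TASEP, violates \eqref{same}. Theorem \ref{rigid} shows that such a lane, placed between two light particles, does not factor out of the steady state. We do not know whether the linear independence hypothesis in that theorem can be dropped.
\end{rem}

\section{Light particles that are crossed in both directions}\label{sec_light}

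In the partially asymmetric process of \cite{Man,MV}, a light particle can also be crossed backwards, so it no longer acts as a junction. We now place such particles inside the lanes of a network, each with its own rates.

\begin{defn}
A \emph{two-species lane} has one right-mover $\D$ and one left-mover $\E$, with rates $p,q,\alpha,\beta$ as before. It also contains light particles $\A_1,\dots,\A_r$, which keep their order and never leave the lane. The swaps $\D\A_k\to\A_k\D$ and $\A_k\E\to\E\A_k$ have rate $p_k>0$, and the reverse swaps have rate $q_k\ge0$, where
\begin{equation}\label{drift}
p_k-q_k=p-q .
\end{equation}
\end{defn}

The tableaux for such a lane are the rhombic alternative tableaux of \cite{MV} for one fixed tiling. They can be described as follows.

\begin{defn}
A word $x_1\cdots x_n$ has a box $(i,j)$, in row $i$ and column $j$, for each $i<j$ such that $x_ix_j$ is $\D\E$, $\D\A_k$ or $\A_k\E$. Read from right to left, a row has first its boxes in $\E$ columns and then its boxes in $\A$ columns, each in increasing order of $j$. In a column, boxes with larger $i$ are lower. A box is empty if and only if it has a $\beta$ to its right or an $\alpha$ below it. A nonempty box contains $\alpha$, $\beta$ or $q$ if it is a $\D\E$ box, $\beta$ or $q$ if it is a $\D\A_k$ box, and $\alpha$ or $q$ if it is an $\A_k\E$ box.

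Weights are as in Section \ref{sec_tab}, with $p_k,q_k$ in place of $p,q$ for boxes that involve $\A_k$. The factors $1/\beta$ and $1/\alpha$ apply only to $\D$ rows and $\E$ columns. The light particles contribute no factor to $\lambda^X$.
\end{defn}

\begin{thm}\label{light}
If every lane of a network is either admissible or a two-species lane, then $W(\bX)=\prod_\ell\lambda^{X_\ell}w(X_\ell)$ is invariant.
\end{thm}

\begin{proof}
In a two-species lane, consider the rewriting rules
\[
\D\E\to\frac{\D+\E+q\,\E\D}p,\qquad
\D\A_k\to\frac{\A_k+q_k\A_k\D}{p_k},\qquad
\A_k\E\to\frac{\A_k+q_k\E\A_k}{p_k}.
\]
These are the relations of the algebra $B^{(1)}$ of \cite{IPR}. Each rule lowers the degree-lexicographic order with $\D>\A_k>\E$. The only overlaps are the words $\D\A_k\E$. Reducing $\D\A_k$ first gives
\[
\frac{(p+q_k)\A_k+q_k(p+q_k)\,\E\A_k+q_k(p_k+q)\,\A_k\D+qq_k^2\,\E\A_k\D}{p\,p_k^2}.
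\]
Reducing $\A_k\E$ first gives the same expression with the coefficients of $\E\A_k$ and $\A_k\D$ exchanged. The two agree by \eqref{drift}. By the diamond lemma \cite{Berg}, each word therefore reduces to a combination of words $\E^i\A_1\cdots\A_r\D^j$ that does not depend on the order of the reductions. Replace each such word by $\alpha^{-i}\beta^{-j}$. The resulting function on words respects the three rules and satisfies the exit relations.

This function equals $w$. To see this, treat the letters from right to left, and move each $\D$ or $\A_k$ as far right as the rules allow. Each step deletes an $\E$, deletes the moving $\D$, or performs a swap. Recording these outcomes as $\alpha$, $\beta$ and $q$ fills the row of the moving letter, and each tableau arises once, with its weight.

Finally put $\varepsilon_{\A_k}=0$. The three rules then say that $w$ vanishes on every term of \eqref{tele}, so $B_w=0$. The proof of Lemma \ref{flow} applies unchanged, since a light particle at the end of a lane takes part in no transfer.
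\end{proof}

For a single lane with $P(\D,\E)=P(\E,\D)=1$, $p=p_k=1$ and $q_k=q$, Theorem \ref{light} is the formula of \cite{MV}. Unlike Theorem \ref{main}, it gives only a sufficient condition: we have not classified the rates of lanes that contain light particles. We also do not treat the reverse boundary rates $\gamma$ and $\delta$ of \cite{CMW}.

\end{document}
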